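# Planar coagulation of adjacent regions: Poisson approach, gelation criterion and the empire problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the *empire process* of Aldous, Ong and Zhou: the plane is divided into regions, and adjacent regions $A,B$ merge at rate $K(A,B)$. These authors asked when an infinite region appears in finite time. From a non-rigorous calculation and simulations, they predicted that it does for $K\equiv1$. We prove that it does not. For this kernel all regions stay finite, and their diameters grow exponentially in time.

More generally, for $K(A,B)=\varphi(|A|\wedge|B|)$ with $\varphi$ non-decreasing, we show that an infinite region appears in finite time *if and only if* $\sum_k1/\varphi(2^k)<\infty$. We start from a description of the process by its history trees and a Poisson reference process, which resembles one due to Andreis, König, Langhammer and Patterson. We combine it with an estimate for site percolation on arbitrary planar graphs.

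**Contents.** 1. Introduction. 2. Results. 3. Background discussion. 4. Proof of Theorem 2.1. 5. Preparations. 6. Proof of Theorem 2.2. 7. (Non-)gelation and the constant kernel.

## 1. Introduction

This paper is about a coagulation process whose particles are regions of the plane, of which only neighbours can merge. We want to know whether an infinite particle forms in finite time. To decide this, we split the process into the histories of the particles present at a given time and compare these histories with a Poisson process. Section 1.1 outlines the results, Section 1.2 defines the model, and Section 1.3 introduces the decomposition.

### 1.1. Summary of our results

**The model.** Initially the plane is tiled by squares or by hexagons. Any two adjacent regions, called *empires*, merge at a rate given by a kernel $K$. The appearance of an infinite empire in finite time is called *hegemony* in [2]. It is the analogue of gelation, and we use the latter word.

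**The problem.** Aldous, Ong and Zhou [2] gave one sufficient condition for gelation and one for its absence. A wide gap remained, containing the simplest kernel $K\equiv1$, for which they predicted gelation. To our knowledge this case has remained open.

**Our approach.** In [4], a mean-field coagulation process is written as a Poisson process of history trees, weighted by the probability that distinct trees do not coagulate. This excludes gelation for short times. In our setting, planarity lets us attach a Poisson reference process to single atoms. The comparison then holds on a time interval whose length *does not depend on the configuration*, so it can be repeated indefinitely.

**Our contributions.**

1. We show that all atoms of a history tree, except possibly one, belong to an independent site percolation.
2. For bounded kernels, we prove that all moments of the diameters grow at most exponentially in time.
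3. We find the exact gelation criterion for kernels that are increasing functions of the smaller area. On the non-gelling side we also obtain existence, uniqueness and exponential tails.
4. We disprove the prediction of [2] for $K\equiv1$ and determine the order of growth of the logarithm of the diameter.

### 1.2. The empire process

Let $G$ be either the square lattice on $\mathbb Z^2$ or the triangular lattice obtained by adding the edges $\{x,x+(1,1)\}$. These are the adjacency graphs of the square and hexagonal tilings. Distances and diameters refer to the supremum norm, $\Lambda(z,r)=\{x:|x-z|\le r\}$, and $|A|$ is the number of sites of $A$.

For disjoint connected sets we write $A\sim B$ if an edge of $G$ joins them. A *kernel* is a symmetric function $K(A,B)\in[0,\infty)$, defined when $A\sim B$ and at least one of the two sets is finite.

> **The random mechanism:** *Start from the partition into singletons. Each pair $A\sim B$ of current blocks is replaced by $A\cup B$ at rate $K(A,B)$.*

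We give this a meaning in infinite volume by a graphical construction. Attach to the edges $e$ independent unit-intensity Poisson processes $\omega_e$ on $(0,\infty)^2$, the *clocks*. Almost surely, no two of their points have the same first coordinate. Enumerate the edges, and let $e(A,B)$ be the first edge joining $A$ and $B$. The pair $(A,B)$ *rings* at time $t$ if $\omega_{e(A,B)}$ has a point $(t,u)$ with $u\le K(A,B)$.

Let $D\subset\mathbb Z^2$. Consider a family $(\Pi_t)_{t\ge0}$ of partitions of $D$ into connected sets that starts from the singletons and becomes coarser in time. We assume that it is adapted to a filtration $(\mathcal F_t)$ for which the clocks are Poisson. Write $A_t(x)$ for the block containing $x$, and $A_{t-}(x)=\bigcup_{s<t}A_s(x)$. We call $(\Pi_t)$ an *empire process in $D$* if the following hold.

- **(E1)** If $A_t(x)$ is finite, then $A_\cdot(x)$ is constant on $[t,t+\delta)$ for some $\delta>0$.
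- **(E2)** Suppose that $A=A_{t-}(x)$ is finite. If $(A,B)$ rings at time $t$ for some neighbour $B=A_{t-}(y)$, then $A_t(x)=A\cup B$. Otherwise $A_t(x)=A$.

Infinite empires are allowed, and nothing is assumed about how they interact with each other. For finite $D$ there is exactly one empire process, the Markov chain described above. This chain can be started from any partition into connected sets.

### 1.3. Decomposition into coagulation trees

Let $D$ be finite, fix $T>0$, and call the blocks of the initial partition *atoms*. A history $\mathbf h$ on $[0,T]$ is a list of mergers $\{A_i,B_i\}$ at times $s_1<\dots<s_n$. Its law is

$$
\mathbb P(d\mathbf h)=\prod_{i=1}^nK(A_i,B_i)\,ds_i\;\exp\Big(-\int_0^T\sum_{\{A,B\}\subset\Pi_s:\,A\sim B}K(A,B)\,ds\Big).\tag{1.1}
$$

As in [4], we split $\mathbf h$ into *coagulation trees* $\xi=(\xi_s)_{s\le T}$, one for each block of $\Pi_T$. Here $\xi_s$ is the set of empires at time $s$ that end up in that block. Then (1.1) is a product of one weight for each tree and a factor $e^{-R(\xi,\xi')}$ for each pair of trees, where

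$$
R(\xi,\xi')=\int_0^T\sum_{A\in\xi_s,\ B\in\xi'_s:\,A\sim B}K(A,B)\,ds .
$$

This is the repulsive Gibbs structure found in [4]. In our setting the adjacency graph of $\Pi_s$ is a minor of $G$, hence planar. For bounded $K$, the total interaction is therefore at most linear in the number of particles. We will realise it as a void probability of a Poisson process that has bounded intensity on each atom.

The results are stated in Section 2 and discussed in Section 3. Section 4 proves the Poissonian description, and Section 5 provides the percolation estimate. The moment bound is proved in Section 6, and the assertions about gelation in Section 7.

## 2. Results

### 2.1. First main result: Poissonian description of the trees

**Theorem 2.1 (At most one unmarked atom per tree).** *Let $D$ be finite, $K\le1$ and $T>0$, and fix any initial partition $\Pi_0$ into connected sets. Let $\eta$ be a Poisson process on $\Pi_0\times[0,T]\times[0,3]$ whose intensity is counting measure times Lebesgue measure. Call an atom* marked *if it carries a point of $\eta$.*

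*Then a history with law (1.1) can be constructed as a function of $\eta$ in such a way that every coagulation tree has at most one unmarked atom.*

The atoms are marked independently with probability $1-e^{-3T}$, whatever their sizes and their numbers of neighbours. Section 4 contains the proof.

### 2.2. Second main result: a moment bound

For a partition $\Pi$ of a finite set, put
$$\Phi_\alpha(\Pi)=\sum_{A\in\Pi}(1+\operatorname{diam}A)^\alpha.$$

**Theorem 2.2 (Growth of moments).** *For every $\alpha\ge2$ there is $C_\alpha\in[1,\infty)$ with the following property. If $D$ is finite and $K\le\lambda$ on subsets of $D$, then for every initial partition into connected sets,*
$$
\mathbb E\,\Phi_\alpha(\Pi_t)\le C_\alpha e^{C_\alpha\lambda t}\,\Phi_\alpha(\Pi_0),\qquad t\ge0 .
$$

We prove this in Section 6.

### 2.3. Third main result: the gelation criterion

For non-decreasing $\varphi\colon\mathbb N\to(0,\infty)$, define
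$$
\Sigma_\varphi=\sum_{k\ge0}\frac1{\varphi(2^k)} .
$$

**Theorem 2.3 (Criteria for non-gelation and for gelation).**

1. *Assume that $K(A,B)\le\varphi(|A|\wedge|B|)$ and $\Sigma_\varphi=\infty$. Then there is an almost surely unique empire process in $\mathbb Z^2$. It is the local limit of the processes in $\Lambda(0,n)$. For every $t$ there is $M(t)<\infty$ such that*
$$
\mathbb P(\operatorname{diam}A_t(x)\ge r)\le e^{-r/M(t)},\qquad x\in\mathbb Z^2,\ r\ge M(t).\tag{2.1}
$$
*In particular, almost surely all empires are finite at all times.*

2. *Assume that $K(A,B)\ge\varphi(|A|\wedge|B|)$ and $\Sigma_\varphi<\infty$. Then there are $T,m<\infty$ with the following two properties.*
   - *Every empire process in $\mathbb Z^2$ almost surely has an infinite empire at time $T$.*
   - *For every $r$ and all large $n$, with probability at least $\frac12$, the process in $\Lambda(0,n)$ has at time $T$ an empire that meets $\Lambda(0,m)$ and has at least $r$ sites.*

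Part (1) is proved in Sections 7.1 and 7.2, and part (2) in Section 7.3.

For example, the kernels $(|A||B|)^\beta$, $(|A|+|B|)^\beta$ and $(|A|\wedge|B|)^\beta$ gel exactly when $\beta>0$. (For infinite sets, use any values compatible with the relevant bound.) The kernel $\log^\beta(1+|A|\wedge|B|)$ gels exactly when $\beta>1$.

### 2.4. Fourth main result: the constant kernel

**Theorem 2.4 (No hegemony for $K\equiv1$).** *Let $K\equiv1$. Almost surely no infinite empire ever appears. There is a constant $C$ such that (2.1) holds with $M(t)=Ce^{Ct}$, and almost surely*
$$
1\le\liminf_{t\to\infty}\frac{\log\operatorname{diam}A_t(0)}t\le\limsup_{t\to\infty}\frac{\log\operatorname{diam}A_t(0)}t\le C .
$$

See Section 7.4 for the proof.

## 3. Background discussion

### 3.1. Comments on the main results

**Remark 3.1 (Why site percolation).** One could dominate the mergers by bond percolation on the current adjacency graph. This gives no uniform time step, because two large empires may have very many common neighbours. A bond percolation would soon join them through one of these neighbours. The empire process does not: once a common neighbour has joined one of the two, it has no clock of its own with the other. Theorem 2.1 keeps this information. ◊

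**Remark 3.2 (What is not proved).** We do not show that $t^{-1}\log\operatorname{diam}A_t(0)$ converges. In the gelling case we do not construct the infinite system beyond gelation, which is why Theorem 2.3(2) includes a finite-volume statement. Our method says nothing about dimensions three and higher. ◊

### 3.2. Literature survey

**Coagulation models.** For mean-field coagulation we refer to the survey [1], and for stochastic gelation to [11]. Recent work on mean-field models with locations or types includes [3, 4, 13, 16]. In these models there is no planarity constraint on which pairs interact. The Gibbs factorisation over trees noted in Section 1.3 follows [4], where a Poisson reference process is also used to control the trees. The model studied here and the question of hegemony are from [2], which is the closest earlier work.

**Planar percolation and tilings.** Peled [14] proved that site percolation on circle packings is subcritical below a universal parameter, and deduced the same for recurrent planar triangulations. Proposition 5.1 is in the same spirit. Circle packings correspond to the exponent $q=2$ in that proposition, whereas we need large $q$.

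We therefore use a tiling by rectangles of shape $w^{q-1}\times w$. Its construction adapts the square tilings of Brooks, Smith, Stone and Tutte [7], Schramm [15], and Cannon, Floyd and Parry [8], in the cylindrical form of [5]. The recursion in Lemma 5.3 follows Gouéré [10]. Section 7.3 uses a cascade of crossing events of the kind found in [17].

### 3.3. Comparison to bond percolation

If $K(A,B)$ is the number of edges between $A$ and $B$, the empires are the clusters of bond percolation with parameter $1-e^{-t}$. For $K\equiv1$, a given edge also lies inside an empire at time $t$ with probability $1-e^{-t}$. The difference is that a whole border, however long, is now governed by a single clock.

On a tree the two kernels coincide, so the constant kernel gels on the 3-regular tree. Planarity alone is thus not sufficient. The polynomial volume growth of the lattice enters in Section 7.2.

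## 4. Proof of Theorem 2.1: the Poissonian description

Every finite simple planar graph has an orientation with all out-degrees at most 3 (see [9]). For each partition of $D$ into connected sets, fix such an orientation of its adjacency graph. If $A$ has out-neighbours $B_1,\dots,B_j$, call
$$(i-1,\;i-1+K(A,B_i)]\subset[0,3]$$
the *slot* of $B_i$ at $A$. The slots at $A$ are disjoint because $K\le1$.

We give every empire a *root* atom. Initially each atom is its own root. Go through the points $(v,s,u)$ of $\eta$ in order of time. Such a point is *effective* if, just before time $s$, the atom $v$ is the root of an empire $A$ and $u$ lies in the slot of an out-neighbour $B$. In that case we merge $A$ and $B$, and the root of $B$ becomes the root of the union. All other points are ignored.

A history $\mathbf h$ determines the roots at all times. Hence it determines the set $\mathcal E(\mathbf h)$ of triples $(v,s,u)$ that would be effective. Each adjacent pair has exactly one slot, so the measure of $\mathcal E(\mathbf h)$ is the integral in the exponent of (1.1).

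The construction produces $\mathbf h$ precisely when the points of $\eta$ in $\mathcal E(\mathbf h)$ consist of one point in the slot of $\{A_i,B_i\}$ at each time $s_i$. The density of this event is (1.1).

Finally, an atom ceases to be a root only at one of its own points. So every atom of a tree, except possibly the final root, is marked. ∎

## 5. Preparations: site percolation on planar graphs

Let $H$ be a finite planar graph with two distinct non-adjacent vertices $\mathsf s,\mathsf t$. The other vertices are called *inner*. A *crossing* is a self-avoiding path from $\mathsf s$ to $\mathsf t$, identified with its set of inner vertices. A function $g$ on the inner vertices is *admissible* if $\sum_{v\in\gamma}g_v\ge1$ for every crossing $\gamma$.

**Proposition 5.1 (Expected number of crossings).** *For every $q\ge2$ there are $p_q>0$ and $c_q<\infty$, not depending on $H$, such that the following holds. Declare the inner vertices open independently with probability $p\le p_q$. Let $X$ be the maximal number of disjoint open crossings. Then for every admissible $g\ge0$,*
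$$
\mathbb EX\le c_q\sum_vg_v^q .
$$

We may assume that a crossing exists and that $H$ is connected.

We will use the BK inequality [6] in the following form. Suppose that $X'$ is the maximal number of disjoint open members of some family of non-empty vertex sets. Then $\mathbb P(X'\ge k)\le\mathbb P(X'\ge1)^k$, and therefore
$$
\mathbb P(X'\ge1)\le\tfrac12\quad\Longrightarrow\quad\mathbb EX'\le2\,\mathbb P(X'\ge1).\tag{5.1}
$$

### 5.1. A tiling by rectangles

**Lemma 5.2.** *There are weights $w_v\ge0$ with $W:=\sum_vw_v^q\in(0,\sum_vg_v^q]$, and closed rectangles $Q_v=S_v\times Y_v$ in the cylinder $(\mathbb R/W\mathbb Z)\times\mathbb R$, one for each inner vertex, such that:*

- *(a) the arc $S_v$ has length at most $w_v^{q-1}$, we have $w_v^{q-1}\le W$, and the interval $Y_v$ has length $w_v$;*
- *(b) $Q_v$ has area $w_v^q$, and distinct rectangles overlap in null sets;*
- *(c) rectangles of adjacent inner vertices intersect, and along every crossing the intervals $Y_v$ cover $[0,1]$.*

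*Proof.* **The weights.** Let $w$ minimise $\sum_v|w_v|^q$ among admissible functions. Then $w\ge0$, since taking positive parts preserves admissibility. The constraints are linear, so there are Lagrange multipliers $\mu_\gamma\ge0$, vanishing unless $\sum_{v\in\gamma}w_v=1$, such that
$$
w_v^{q-1}=\sum_{\gamma\ni v}\mu_\gamma .
$$
Multiplying by $w_v$ and summing gives $\sum_\gamma\mu_\gamma=W$. In particular $w_v^{q-1}\le W$.

**The intervals.** Put $w_{\mathsf s}=w_{\mathsf t}=0$. Let $y(v)$ be the least total weight of a path from $\mathsf s$ to $v$, including $v$, and set $Y_v=[y(v)-w_v,y(v)]$. Then $Y_{\mathsf s}=\{0\}$ and $Y_{\mathsf t}=\{1\}$.

For adjacent $u,v$ we have $y(v)-w_v\le y(u)$ and $y(u)-w_u\le y(v)$, so $Y_u\cap Y_v\ne\emptyset$. This gives the covering assertion in (c).

**The arcs.** Send an amount $\mu_\gamma$ along each crossing $\gamma$. This defines a flow $\theta$, that is, an antisymmetric function on oriented edges. Its divergence is $W$ at $\mathsf s$, $-W$ at $\mathsf t$, and zero elsewhere.

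Embed $H$ in the sphere. All divergences vanish modulo $W$. Hence there is a function $\psi$ from the faces to $\mathbb R/W\mathbb Z$ that increases by $\theta(e)$ when an oriented edge $e$ is crossed from right to left.

Go once counterclockwise around a vertex $v$. Starting from a lift of $\psi$, add the values $\theta(e)$ of the outgoing edges in turn, and interpolate linearly. This gives a path $\zeta_v$ in $\mathbb R$, with one segment for each edge at $v$.

For inner $v$, this path is closed and has length $\sum_{e\ni v}|\theta(e)|\le2w_v^{q-1}$. Its image modulo $W$ is therefore an arc $S_v$ of length at most $w_v^{q-1}$. The arc contains $\psi(f)$ for every face $f$ at $v$. Adjacent vertices share a face, so their arcs intersect. This proves (a) and (c).

**The areas.** Take $a\in\mathbb R/W\mathbb Z$ that is not a value of $\psi$. Let $\theta_a(e)$ be the signed number of times the segment of $e$ passes over $a$ modulo $W$. This is an integer-valued flow.

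The net displacement of $\zeta_v$ equals the divergence of $\theta$ at $v$. So $\theta_a$ has divergence $1$ at $\mathsf s$, $-1$ at $\mathsf t$, and zero elsewhere. Consequently some crossing uses only edges with $\theta_a\ne0$. All its inner vertices satisfy $a\in S_v$, and by (c) their rectangles cover $\{a\}\times[0,1]$. It follows that
$$
W\le\operatorname{area}\Big(\bigcup_vQ_v\Big)\le\sum_v\operatorname{area}(Q_v)\le\sum_vw_v^q=W .
$$
Equality holds throughout, which proves (b). ∎

### 5.2. Chains of open rectangles

Equip the cylinder with the metric
$$
\rho\big((a,y),(a',y')\big)=\max\big\{\operatorname{dist}(a,a')^{1/(q-1)},\,|y-y'|\big\},
$$
and write $\mathsf B(z,r)$ for its closed balls. Then $Q_v$ has diameter at most $w_v$, and $\mathsf B(z,r)$ has area at most $4r^q$. Put $\kappa=4\cdot110^q$. Every ball of radius $10r$ can be covered by at most $\kappa$ balls of radius $r/10$.

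A *chain* is a sequence of vertices of positive weight in which consecutive rectangles intersect. The union of its rectangles is connected. A rectangle of weight zero is a point, so deleting the vertices of weight zero from a crossing leaves a chain. This chain meets every height in $[0,1]$.

Let $\mathcal A(z,r)$ be the event that some open chain with all weights at most $r$ meets both $\mathsf B(z,r)$ and the complement of $\mathsf B(z,10r)$. Such a chain can be shortened so that all its rectangles meet $\mathsf B(z,10r)$. The event therefore depends only on rectangles contained in $\mathsf B(z,11r)$.

**Lemma 5.3.** *If $p\le p_q:=1/(4\kappa^3)$, then $\mathbb P(\mathcal A(z,r))\le\frac12$ for all $z$ and $r>0$.*

*Proof.* Put $\pi(r)=\sup_z\mathbb P(\mathcal A(z,r))$. By Lemma 5.2(b), at most $4(11r)^q/(r/10)^q=\kappa$ rectangles of weight larger than $r/10$ lie in $\mathsf B(z,11r)$. The probability that one of them is open is at most $\kappa p$.

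Suppose that none is open and that $\mathcal A(z,r)$ occurs. Then the shortened chain has all weights at most $r/10$, and it contains points at distances $3r$ and $8r$ from $z$.

Fix in advance a cover of $\mathsf B(z,10r)$ by at most $\kappa$ balls of radius $r/10$. The two points lie in balls of this cover whose centres $z',z''$ are at distance at least $4.8r$. Both $\mathcal A(z',r/10)$ and $\mathcal A(z'',r/10)$ occur, and these two events are independent. Hence
$$
\pi(r)\le\kappa p+\kappa^2\pi(r/10)^2 .
$$
For $r$ below the smallest positive weight, $\pi(r)=0$. Induction over the scales gives $\pi(r)\le2\kappa p\le\frac12$ for all $r$. ∎

### 5.3. Proof of Proposition 5.1

It suffices to show that $\mathbb EX\le c_qW$.

*Case $W\ge100^{1-q}$.* Put $r=1/20$. At most $20^qW$ vertices have weight larger than $r$, so at most this many disjoint crossings use such a vertex.

Cover the circle at height zero by at most $20^{q-1}W+1$ balls $\mathsf B(z,r)$ centred on it. Each remaining open crossing gives a chain that realises $\mathcal A(z,r)$ for one of these centres. By Lemma 5.3 and (5.1), the expected maximal number of disjoint such chains is at most one for each centre. Thus
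$$\mathbb EX\le20^qW+20^{q-1}W+1\le c_qW.$$

*Case $W<100^{1-q}$.* Put $r=W^{1/(q-1)}<1/100$. All weights are at most $r$, and the circle at height $y$ lies in $\mathsf B((0,y),r)$.

An open crossing therefore implies $\mathcal A((0,30ri),r)$ for every integer $0\le i\le1/(30r)$. These events are independent. By Lemma 5.3 and (5.1),
$$
\mathbb EX\le2\cdot2^{-1/(30r)}\le c_qr^{q-1}=c_qW.\qquad∎
$$

## 6. Proof of Theorem 2.2: the moment bound

By a time change we may take $\lambda=1$. For a finite connected set $A$, put
$$
J(A)=\Big[\min_{x\in A}x_1-1,\ \max_{x\in A}x_1\Big],\qquad \operatorname{wd}(A)=|J(A)| .
$$
Adjacent sets have intersecting intervals. The quantity $1+\operatorname{diam}A$ is the larger of $\operatorname{wd}(A)$ and its vertical analogue. By symmetry, it suffices to treat
$$\Psi(\Pi)=\sum_{A\in\Pi}\operatorname{wd}(A)^\alpha.$$

Put $q=\alpha+1$ and $\tau=p_q/3$. We will show that
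$$
\mathbb E\Psi(\Pi_T)\le C\,\Psi(\Pi_0),\qquad T\le\tau,\tag{6.1}
$$
for every initial partition, where $C$ depends only on $\alpha$. The theorem then follows from the Markov property.

Use the construction of Theorem 2.1. The atoms are marked independently with probability $1-e^{-3T}\le p_q$.

**Step 1: From trees to marked paths.** A *dyadic interval* is an interval $I=[jR,(j+1)R]$ with $j\in\mathbb Z$ and $R\in\{1,2,4,\dots\}$. A path of adjacent atoms *spans* $I$ if the intervals of its atoms cover $I$. Let $X(I)$ be the maximal number of disjoint paths of marked atoms that span $I$.

Take $A'\in\Pi_T$. Choose an atom $A\subset A'$ such that all other atoms of $A'$ are marked. Suppose that $\operatorname{wd}(A')>\operatorname{wd}(A)$.

On one side, $J(A')$ extends beyond $J(A)$ by an interval with integer endpoints and length $\ell\ge(\operatorname{wd}(A')-\operatorname{wd}(A))/2$. This interval contains a dyadic interval $I$ with $|I|>\ell/4$.

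Join $A$ to an atom that attains this end of $J(A')$ by a self-avoiding path of atoms of $A'$, and then remove $A$. What is left is a marked path spanning $I$. Moreover, $\operatorname{wd}(A')\le\operatorname{wd}(A)+8|I|$.

Different empires $A'$ give disjoint paths and different atoms $A$. Therefore
$$
\Psi(\Pi_T)\le2^\alpha\Psi(\Pi_0)+16^\alpha\sum_{I\text{ dyadic}}|I|^\alpha X(I).\tag{6.2}
$$

**Step 2: One interval.** Fix $I=[a,b]$ of length $R$, and put $g_A(I)=|J(A)\cap I|/R$. We claim that
$$
\mathbb EX(I)\le(4^q+2^qc_q)\sum_{A\in\Pi_0}g_A(I)^q.\tag{6.3}
$$

Call an atom *wide* if $g_A(I)>1/4$, and *narrow* otherwise. There are at most $4^q\sum_Ag_A(I)^q$ wide atoms. It remains to count the paths consisting of narrow atoms.

Call a narrow atom *left* if $J(A)$ meets $(-\infty,a]$, *right* if $J(A)$ meets $[b,\infty)$, and *inner* otherwise. The intervals of left atoms lie in $(-\infty,a+R/4]$, and those of right atoms lie in $[b-R/4,\infty)$.

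In the adjacency graph of the narrow atoms, identify all left atoms to a vertex $\mathsf s$ and all right atoms to a vertex $\mathsf t$. Call the resulting graph $H$. If either class is empty, no narrow path spans $I$ and there is nothing to prove.

The union of the left atoms with the half-plane $\{x_1\le a\}$ is connected in $G$. So is the union of the right atoms with $\{x_1\ge b+1\}$. These two sets are disjoint from each other and from the inner atoms. Thus $H$ is a minor of $G$, and hence planar.

The vertices $\mathsf s$ and $\mathsf t$ are not adjacent. Along any crossing of $H$, the intervals of the inner atoms cover $[a+R/4,b-R/4]$. So $2g_A(I)$ is admissible.

Every marked narrow path spanning $I$ contains a left and a right atom, and therefore a marked crossing of $H$. Proposition 5.1 now gives (6.3).

**Step 3: Summation.** Fix an atom $A$ and write $w=\operatorname{wd}(A)$. Over the dyadic intervals of length $R$, the numbers $g_A(I)$ sum to $w/R$. Each of them is at most $\min\{1,w/R\}$. Since $q=\alpha+1$ and $\alpha\ge2$,
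$$
\sum_I|I|^\alpha g_A(I)^q\le\sum_{R\le w}wR^{\alpha-1}+\sum_{R>w}\frac{w^{\alpha+1}}R\le4w^\alpha ,
$$
where $R$ runs over the powers of two. Together with (6.2) and (6.3), this proves (6.1). ∎

## 7. (Non-)gelation and the constant kernel

In Sections 7.1 and 7.2 we assume the hypotheses of Theorem 2.3(1). We may replace $\varphi$ by $\varphi\vee1$, which preserves $\Sigma_\varphi=\infty$.

Let $\mathrm H(t,M)$ denote the following statement:

> For every $D\subset\mathbb Z^2$, every empire process in $D$, every $x\in D$ and every $r\ge M$, we have $\mathbb P(\operatorname{diam}A_t(x)\ge r)\le e^{-r/M}$.

It remains true if $t$ is decreased or $M$ is increased.

### 7.1. A finite-size criterion

Fix $D$, a time $t$ and an integer $L\ge2$. Put $M=L^5$, $n=L^4$ and $\Lambda_z=\Lambda(z,3M)$. We call $z$ *good* if the following two conditions hold.

- **(G1)** In the empire process in $D\cap\Lambda_z$, all empires at time $t$ have diameter less than $L$.
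- **(G2)** There is no *fast sequence*. By this we mean sites $x_0,\dots,x_n\in\Lambda_z$ with $|x_i-x_{i-1}|\le L$, together with clock points $(s_i,u_i)$, $1\le i\le n$, such that:
  - the $i$-th point belongs to an edge inside $\Lambda_z$ incident to $x_i$;
  - $t\ge s_1>\dots>s_n$ and all $u_i\le\varphi(L^2)$.

Goodness depends only on the clocks in $\Lambda_z$. If $t\varphi(L^2)\le L$, then counting the expected number of fast sequences gives
$$
\mathbb P(\text{(G2) fails})\le49M^2\,\frac{\big(54L^2\,t\varphi(L^2)\big)^n}{n!}\le49L^{10}\Big(\frac{54e}L\Big)^{L^4}.\tag{7.1}
$$
The right-hand side tends to zero as $L\to\infty$.

**Lemma 7.1 (Locality).** *Suppose that $z$ is good. Then, up to time $t$, every empire process in $D$ has the same empires at the sites of $D\cap\Lambda(z,2M)$ as the process in $D\cap\Lambda_z$.*

*Proof.* Let $\sigma(x)$ be the infimum of the times at which the two empires of $x$ differ. Suppose that $s=\sigma(x)\le t$ and $|x-z|\le3M-L$.

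By (E1), the two empires differ at time $s$, and $s>0$. Just before $s$ they both equal a set $A$ of diameter less than $L$, by (G1).

In one of the two processes, $A$ changes at time $s$. By (E2), this is caused by a clock point $(s,u)$ on an edge from $A$ to a site $y\notin A$. We have $u\le\varphi(|A|)\le\varphi(L^2)$ and $|y-x|\le L$. In particular $y\in D\cap\Lambda_z$.

If $\sigma(y)\ge s$, then the empires of $y$ also agree just before $s$. The clock point would then have the same effect in both processes, a contradiction. Hence $\sigma(y)<s$.

Starting from a site $x_0\in\Lambda(z,2M)$ with $\sigma(x_0)\le t$, we can repeat this step $n=M/L$ times. This produces a fast sequence, contrary to (G2). ∎

A *$*$-path* in $\mathbb Z^2$ is a sequence of sites in which consecutive sites are at distance one in the supremum norm.

**Lemma 7.2 (Exponential tails).** *Put $\delta_0=(8e^2)^{-169}$. If $\mathbb P(z\text{ is not good})\le\delta_0$ for all $z$ and $D$, then $\mathrm H(t,M)$ holds.*

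*Proof.* Suppose that $\operatorname{diam}A_t(x)\ge r\ge M$. By Lemma 7.1, no point of $M\mathbb Z^2$ within distance $2M$ of $A_t(x)$ is good.

The empire contains a path from $x$ to distance at least $r/2$. Rounding this path down to $M\mathbb Z^2$ and erasing loops, we find a self-avoiding $*$-path of $j=\lceil r/(2M)\rceil$ points of the coarse lattice, none of them good. Its starting point is determined by $x$.

There are at most $8^j$ such paths. Each contains at least $j/169$ points at mutual distances at least $7M$, and goodness is independent at such points. The probability is therefore at most
$$8^j\delta_0^{j/169}=e^{-2j}\le e^{-r/M}.\qquad∎$$

### 7.2. Non-gelation: proof of Theorem 2.3(1)

Let $C_*=C_{22}$ be the constant of Theorem 2.2. Take $N_0=2^{k_0}$ large, and define
$$
N_{j+1}=N_j^{10},\qquad\lambda_j=\varphi(N_{j+2}),\qquad\tau_j=\frac{\log N_j}{C_*\lambda_j}\,\mathbf 1\{\lambda_j\le N_j\},\qquad t_j=\sum_{i<j}\tau_i .
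$$

**The times diverge.** By monotonicity of $\varphi$,
$$
\sum_{k:\,N_j\le2^k<N_{j+1}}\frac1{\varphi(2^k)}\le\frac{9\log_2N_j}{\varphi(N_j)} .
$$
So $\Sigma_\varphi=\infty$ implies $\sum_j\log N_j/\varphi(N_j)=\infty$. Since $\log N_{j+2}=100\log N_j$, we also have $\sum_j\log N_j/\lambda_j=\infty$. The terms removed by the indicator have a finite sum. Hence $t_j\to\infty$.

**The induction.** We prove $\mathrm H(t_j,N_j)$ for all $j$. The case $j=0$ is trivial, and so is the step from $j$ to $j+1$ when $\tau_j=0$.

Suppose that $\tau_j>0$. We use Section 7.1 with $t=t_{j+1}$ and $L=N_j^2$, so that $M=N_{j+1}$. We have $t_{j+1}\le2\log N_j$ and $\varphi(L^2)\le\lambda_j\le N_j$. Thus $t\varphi(L^2)\le L$, and (7.1) applies.

To treat (G1), consider the process in $D\cap\Lambda_z$. This set has at most $49N_j^{20}\le N_{j+2}$ sites, so all rates are at most $\lambda_j$. The induction hypothesis gives
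$$
\mathbb E\Phi_{22}(\Pi_{t_j})\le\sum_{x\in D\cap\Lambda_z}\mathbb E\big(1+\operatorname{diam}A_{t_j}(x)\big)^{22}\le CN_j^{42},
$$
where $C$ is an absolute constant.

Apply Theorem 2.2 on $[t_j,t_{j+1}]$, noting that $e^{C_*\lambda_j\tau_j}=N_j$. By Markov's inequality,
$$
\mathbb P(\text{(G1) fails})\le L^{-22}\,C_*N_j\cdot CN_j^{42}=\frac{CC_*}{N_j}.
$$
If $N_0$ is large enough, this bound and (7.1) add up to at most $\delta_0$, uniformly in $j$, $z$ and $D$. Lemma 7.2 gives $\mathrm H(t_{j+1},N_{j+1})$.

Since $t_j\to\infty$, for every $t$ there is $M(t)<\infty$ such that $\mathrm H(t,M(t))$ holds.

**Existence and uniqueness.** Fix $t$. There are infinitely many $L$ with $t\varphi(L^2)\le L$, since otherwise $\Sigma_\varphi$ would be finite. For such $L\ge M(t)$, take $z=0$ and any $D\supset\Lambda_0$. Goodness of $0$ does not depend on this $D$.

Condition (G1) fails with probability at most $49L^{10}e^{-L/M(t)}$, and (7.1) controls (G2). By the Borel–Cantelli lemma along a subsequence, almost surely $0$ is good for arbitrarily large $L$.

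By Lemma 7.1, the empires of any fixed site, in the processes in growing boxes, eventually agree on $[0,t]$. They are also finite. Conditions (E1) and (E2) involve only one finite empire and its neighbours, so the limit is an empire process in $\mathbb Z^2$. The same lemma shows that every empire process in $\mathbb Z^2$ coincides with this limit.

Finally, (2.1) is the statement $\mathrm H(t,M(t))$. ∎

### 7.3. Gelation: proof of Theorem 2.3(2)

In this subsection, paths, circuits and connected sets use only the edges of the square lattice, which belong to $G$. We need the following standard duality for a set of sites $U$ (see [12]).

- In a square annulus, either a $*$-path outside $U$ joins the two boundaries, or a circuit in $U$ surrounds the centre, but not both.
- In a rectangle, either a $*$-path outside $U$ joins two given opposite sides, or a path in $U$ joins the other two.

Take $L_0$ to be a large power of two, and let $L_{k+1}=L_k^2$. Put $L_{-1}=1$, $t_{-1}=0$, and
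$$
t_k=t_{k-1}+\frac{40\log L_k}{\varphi(L_{k-1})},\qquad k\ge0 .
$$
For $k\ge2$ we have
$$\frac{\log_2L_k}{\varphi(L_{k-1})}\le4\sum_{i:\,L_{k-2}<2^i\le L_{k-1}}\frac1{\varphi(2^i)}.$$
Hence $T:=\lim_kt_k$ is finite.

Consider an empire process in $D$, and let
$$U_k=\{x\in D:|A_{t_k}(x)|\ge L_k\},$$
so that $U_{-1}=D$. A *$k$-fault* is an ordered pair $(x,y)$ of nearest neighbours such that
$$
x,y\in U_{k-1},\qquad x\notin U_k,\qquad y\notin A_{t_k}(x).
$$
We use two facts about faults.

**(F1)** *If a connected set $\Gamma\subset U_{k-1}$ has at least $L_k$ sites and contains no $k$-fault, then $\Gamma\subset U_k$.*

Indeed, an empire with fewer than $L_k$ sites cannot contain $\Gamma$. If it met $\Gamma$, an edge of $\Gamma$ leaving it would be a fault.

**(F2)** *Let $(x_i,y_i)$, $i\le n$, be pairs of nearest neighbours, with the $x_i$ at mutual distances at least $2L_k$. Given $\mathcal F_{t_{k-1}}$, the probability that all of them are $k$-faults is at most $L_k^{-40n}$.*

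To see this, assume that all $x_i,y_i$ lie in $U_{k-1}$. Let $\sigma$ be the first time from $t_{k-1}$ on at which the empire of some $x_i$ contains $y_i$ or has at least $L_k$ sites.

Before $\sigma$, the empire of $x_i$ contains neither $x_j$ nor $y_j$ for $j\ne i$. The $n$ pairs of empires $\{A_s(x_i),A_s(y_i)\}$ are therefore distinct, and they use distinct clocks. Each pair rings at rate at least $\varphi(L_{k-1})$, and any such ring triggers $\sigma$. Hence
$$\mathbb P(\sigma>t_k\mid\mathcal F_{t_{k-1}})\le e^{-n\varphi(L_{k-1})(t_k-t_{k-1})}=L_k^{-40n}.$$

Let $\mathcal B_k(z)$ be the event that a $*$-path outside $U_k$ joins the two boundaries of the annulus $\{L_k\le|x-z|\le2L_k\}$.

**Lemma 7.3.** *Let $L_0$ be large enough. Suppose that the finite set $Z$ has mutual distances at least $10L_k$, and that $\Lambda(z,3L_k)\subset D$ for all $z\in Z$. Then*
$$
\mathbb P\Big(\bigcap_{z\in Z}\mathcal B_k(z)\Big)\le L_k^{-14|Z|}.
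$$

*Proof.* The box $\Lambda(z,3L_k)$ contains at most $200L_k^2$ ordered pairs of nearest neighbours.

On $\mathcal B_0(z)$, some empire with fewer than $L_0$ sites meets $\Lambda(z,2L_0)$ at time $t_0$. Its boundary contains a $0$-fault in $\Lambda(z,3L_0)$. By (F2), the probability in question is at most $(200L_0^{-38})^{|Z|}$. This settles the case $k=0$.

Let $k\ge1$. Suppose that $\mathcal B_k(z)$ occurs and that $\Lambda(z,3L_k)$ contains no $k$-fault. By (F1), a circuit in $U_{k-1}$ around $z$ in the annulus would lie in $U_k$, which is impossible. So a $*$-path outside $U_{k-1}$ crosses the annulus.

This $*$-path has sites $z_1,z_2,z_3$ at distances $L_k$, $L_k+10L_{k-1}$ and $L_k+20L_{k-1}$ from $z$. All three events $\mathcal B_{k-1}(z_i)$ occur. There are at most $(25L_k^2)^3$ possible triples.

Thus each $z\in Z$ is witnessed either by a fault or by such a triple. Fix one witness for each $z$. The events belonging to the triples are $\mathcal F_{t_{k-1}}$-measurable, and their centres have mutual distances at least $10L_{k-1}$.

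Apply (F2) to the faults, and then the induction hypothesis to the triples. Summing over all choices of witnesses gives the bound
$$
\big(200L_k^{-38}+25^3L_k^6L_{k-1}^{-42}\big)^{|Z|}=\big(200L_k^{-38}+25^3L_k^{-15}\big)^{|Z|}\le L_k^{-14|Z|}.\qquad∎
$$

Let $\mathcal G_k$ be the event that $\mathcal B_k(z)$ occurs for no $z\in\Lambda(0,L_{k+2})$ and that this box contains no $(k+1)$-fault. If $D\supset\Lambda(0,2L_{k+2})$, then Lemma 7.3 and (F2) give
$$
\mathbb P(\mathcal G_k^c)\le9L_k^8L_k^{-14}+36L_k^8L_k^{-80}\le10L_k^{-6}.\tag{7.2}
$$

For even $k$, consider the rectangle $[0,L_{k+2}]\times[0,L_{k+1}]$. For odd $k$, consider its transpose. On $\mathcal G_k$, no $*$-path outside $U_k$ crosses this rectangle in the short direction. Hence a path $\gamma_k\subset U_k$ crosses it in the long direction. The paths $\gamma_k$ and $\gamma_{k+1}$ intersect.

Suppose that $\mathcal G_k$ holds for $k_1\le k\le k_2$, and put $\Gamma_k=\gamma_{k_1}\cup\dots\cup\gamma_k$. This set is connected, lies in $\Lambda(0,L_{k+2})$, and has at least $L_{k+1}$ sites.

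By induction on $k$, we have $\Gamma_k\subset U_{k+1}$. Indeed, the previous step and $\gamma_k\subset U_k$ give $\Gamma_k\subset U_k$, and then (F1) applies. Consequently, at time $T$ every site of $\gamma_{k_1}$ lies in an empire with at least $L_{k_2+1}$ sites.

For $D=\mathbb Z^2$, (7.2) and the Borel–Cantelli lemma show that almost surely $\mathcal G_k$ holds for all large $k$. Letting $k_2\to\infty$ produces an infinite empire at time $T$.

For a box $D$, take $k_1=0$ and $m=L_2$, and choose $k_2$ with $L_{k_2+1}\ge r$. If $L_0$ is large, the bounds (7.2) sum to less than $\frac12$. This proves the finite-volume assertion. ∎

### 7.4. The constant kernel: proof of Theorem 2.4

Theorem 2.3(1) applies with $\varphi\equiv1$, so no infinite empire appears. In Section 7.2 we now have $\tau_j=\log N_j/C_*$.

Given $t$, let $j\ge1$ be minimal with $t_j\ge t$. If $j\ge2$, then
$$t>t_{j-1}\ge\tau_{j-2}=\frac{\log N_j}{100C_*}.$$
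In all cases $N_j\le N_1e^{100C_*t}$. This gives (2.1) with $M(t)=Ce^{Ct}$ for a suitable $C$.

Apply (2.1) at integer times $t$ with $r=tM(t)$. The Borel–Cantelli lemma and the monotonicity of $t\mapsto A_t(0)$ give the upper bound on the growth rate.

For the lower bound, note that the empires of two neighbouring sites are adjacent until they merge. They therefore merge after an exponential time of mean one. A union bound over the edges of the segment from $0$ to $(r,0)$ yields
$$
\mathbb P(\operatorname{diam}A_t(0)<r)\le re^{-t},\qquad r\in\mathbb N .
$$
Take $r=\lceil e^{(1-\varepsilon)t}\rceil$ at integer times. Use the Borel–Cantelli lemma and monotonicity again, and let $\varepsilon\downarrow0$. ∎
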